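# A short proof of the range-adaptation trade-off for bandits, with the sharp constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadiji and Stoltz proved that a bandit strategy with regret at most $(M-m)\Phi(T)$ on every reward range $[m,M]$, where $\Phi(T)=o(T)$, has regret at least $(\frac1{16}-o(1))\frac{T}{\Phi(T)}\sum_a\Delta_a$ on every instance. Their proof is information-theoretic. We give a proof of a few lines that uses one coupling and Jensen's inequality. It yields a closed-form bound at every horizon and replaces $1/16$ by $1/e$. In an independent section we show that $1/e$ is best possible, using a strategy that also recovers their matching upper bounds.

## 1. Setting and results

There are $K\ge2$ arms. An *instance* $\nu=(\nu_1,\dots,\nu_K)$ consists of probability distributions on $\mathbb R$ with bounded support. Arm $a$ has mean $\mu_a$ and gap $\Delta_a=\max_k\mu_k-\mu_a$.

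Rewards $y_{t,a}\sim\nu_a$ are drawn independently. In round $t$, a *strategy* chooses an arm $A_t$ as a measurable function of its past observations and an independent random seed. It then observes $Z_t=y_{t,A_t}$. If $N_a(T)$ is the number of pulls of $a$ in the first $T$ rounds, the regret is
$$R_T(\nu)=\sum_a\Delta_a\,\mathbb E N_a(T).$$
A strategy has the *scale-free bound* $\Phi$ if, for all $T\ge1$ and all $m<M$,
$$R_T(\nu)\le (M-m)\,\Phi(T)\qquad\text{for every instance $\nu$ supported in }[m,M].\tag{1}$$

### Previous results

The main theorem of Hadiji and Stoltz [1] says that (1), with $\Phi(T)=o(T)$, implies
$$\liminf_{T\to\infty}\frac{R_T(\nu)}{T/\Phi(T)}\ge\frac1{16}\sum_a\Delta_a\qquad\text{for every instance }\nu.$$
In particular, if $R_T(\nu)=O(\Phi_{\rm dep}(T))$ on every instance, then $\Phi_{\rm dep}(T)$ is at least of order $T/\Phi(T)$. So the usual $\sqrt T$ and $\ln T$ guarantees are incompatible when the range is unknown. They also show that a strategy based on AdaHedge attains the trade-off up to a factor independent of $T$.

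Their proof of the lower bound is the simplest I know of. It rests on the Kullback–Leibler inequality of Garivier, Ménard and Stoltz [2], which combines the chain rule with data processing.

For the different model of heavy-tailed rewards, there are related impossibility results by Genalti et al. [3] and a recent trade-off theorem by Genalti and Metelli [4]. I have seen only excerpts of [4] and make no comparison with its proof.

### What is new

The main contribution is the elementary proof, in Section 2, of the following stronger statement.

**Theorem 1.** *Suppose a strategy has the scale-free bound $\Phi$. For every instance $\nu$, every arm $a$ and every $T\ge1$, the number $n=\mathbb E N_a(T)$ satisfies*
$$\Phi(T)\ \ge\ \frac{T-n}{e\,(n+1)}.\tag{2}$$
*Consequently, if $\Phi(T)=o(T)$, then for every instance $\nu$,*
$$\liminf_{T\to\infty}\frac{R_T(\nu)}{T/\Phi(T)}\ \ge\ \frac1e\sum_a\Delta_a.\tag{3}$$

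Section 3 shows that the constant $1/e$ cannot be increased, for any $K$. The proof of Theorem 1 does not use that section.

## 2. Proof of Theorem 1

Let $\nu$ be supported in $[m,M]$. Put $\varepsilon=1/(n+1)$ and take any $x>\Delta_a/\varepsilon$. Define an instance $\nu'$ by adding a bonus $x$ to each reward of arm $a$, independently with probability $\varepsilon$.

Run the strategy for $T$ rounds on $\nu$ and on $\nu'$, with the same seed and the same underlying rewards. Let $N$ and $N'$ count the pulls of $a$ in the two runs. The first run is independent of the bonuses. Given that run, with probability $(1-\varepsilon)^N$ no bonus falls in any of the $N$ rounds in which it pulls $a$. In that case the two runs coincide, round by round. Hence
$$\mathbb E[T-N']\ \ge\ \mathbb E\big[(T-N)(1-\varepsilon)^N\big]\ \ge\ (T-n)(1-\varepsilon)^n\ \ge\ \frac{T-n}{e}.\tag{4}$$
The second step is Jensen's inequality for the convex function $z\mapsto(T-z)(1-\varepsilon)^z$ on $[0,T]$. The third is $(1+1/n)^n\le e$. (If $n=0$, then $N=0$ almost surely, and (4) holds with $0^0=1$.)

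The instance $\nu'$ is supported in $[m,M+x]$. Its arm $a$ has mean $\mu_a+\varepsilon x$, so each of its other arms has gap at least $\varepsilon x-\Delta_a$. By (1) and (4),
$$(M-m+x)\,\Phi(T)\ \ge\ R_T(\nu')\ \ge\ (\varepsilon x-\Delta_a)\,\frac{T-n}{e}.$$
Divide by $x$ and let $x\to\infty$. This gives (2).

Now suppose $\Phi(T)=o(T)$ and $\Delta_a>0$. Then $n\le R_T(\nu)/\Delta_a=o(T)$ by (1), so (2) gives
$$n\,\Phi(T)\ge (T-n)/e-\Phi(T)=T/e-o(T).$$
Multiplying by $\Delta_a/T$ and summing over the suboptimal arms gives (3). $\blacksquare$

### Comparison with the original proof

Hiding a rare large reward in one arm is the idea used in [1]. In statistics it goes back at least to Bahadur and Savage [5]. Two changes shorten the argument.

1. **The two runs are identical until a bonus is seen.** It therefore suffices to compute the probability of seeing none. This replaces the computation of a divergence, the chain rule, data processing, the lower bound on the binary divergence, and the linearisation of $\ln\frac1{1-\varepsilon}$.

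2. **The bonus tends to infinity with $T$ and $\varepsilon$ fixed.** In [1] the large reward is $\mu_a+2\Delta_a/\varepsilon$. That choice brings smallness conditions on $\varepsilon$, and error terms in $m$, $M$, $\mu_a$ and $\Delta_a$ that must be carried to the end. Since (4) does not depend on $x$, we can remove all these quantities at once.

As a result, the finite-time bound has a simple form. Rearranging (2) gives, for every instance and every $T$,
$$R_T(\nu)\ \ge\ \frac{T-e\,\Phi(T)}{1+e\,\Phi(T)}\ \sum_a\Delta_a .$$
The proof never changes $m$. So, as in [1], the theorem also holds when the lower end of the range is known.

## 3. Complement: the trade-off is attained, and $1/e$ is sharp

We run Exp3 [6] on rewards clipped to the range observed so far. Clipping at the observed scale is an idea of Cutkosky [7]. Chen and Zhang [8, 9] combined it with extra exploration in bandits, and [9] attains the minimax adversarial rate, so I claim no novelty for the rate in part (a) below. The new point is the constant in part (b). Part (c) follows the plan of [1], which is to show that almost all suboptimal pulls come from the extra exploration.

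### The strategy

Fix $\alpha\in[1/2,1)$ and set
$$g_t=\min\Big\{\frac1{2K},\ \sqrt{\frac{1-\alpha}{K}}\;t^{-\alpha}\Big\},\qquad G_t=\sum_{s\le t}g_s,\qquad \lambda_t=\sqrt{\frac{\ln K}{2Kt}}.$$
Then $G_T$ is at most, and asymptotic to, $T^{1-\alpha}/\sqrt{K(1-\alpha)}$.

For $t\ge2$, let $m_t$ and $M_t$ be the minimum and maximum of $Z_1,\dots,Z_{t-1}$. Let $r_t=M_t-m_t$, and let $c_t$ be the projection onto $[m_t,M_t]$. Define the losses
$$\ell_{t,a}=M_t-c_t(y_{t,a})\in[0,r_t],$$
with $r_1=0$ and $\ell_{1,a}=0$. In round $t$, pull arm $a$ with probability
$$p_{t,a}=(1-Kg_t)\,q_{t,a}+g_t,$$
where the probability vector $q_t$ is given by
$$q_{t,a}\propto e^{-\eta_tL_{t,a}},\qquad \eta_t=\frac{\lambda_t}{r_t},\qquad L_{t,a}=\sum_{s<t}\hat\ell_{s,a},\qquad \hat\ell_{s,a}=\frac{\ell_{s,a}\mathbf 1\{A_s=a\}}{p_{s,a}}.$$
While $r_t=0$, all losses so far vanish and we take $q_t$ uniform.

**Theorem 2.** *Let $C_T=1+\sqrt{8KT\ln K}+KG_T$.*

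*(a) For every fixed table of rewards $y_{t,a}\in[m,M]$ and every arm $b$,*
$$\mathbb E\sum_{t\le T}(y_{t,b}-Z_t)\le(M-m)\,(C_T+1/g_T).$$

*(b) The strategy has the scale-free bound $\displaystyle\Phi_\alpha(T)=C_T+\sum_{t=1}^{T-1}\frac1{e\,G_t}$.*

*(c) For every instance $\nu$, $\ R_T(\nu)=G_T\sum_a\Delta_a+O(1)$ as $T\to\infty$.*

### Consequences

**Sharpness of Theorem 1.** For $\alpha>1/2$ we have $C_T=o(T^\alpha)$. Hence $\Phi_\alpha(T)\sim T/(e\alpha G_T)$, which is $o(T)$. By (c), on every instance,
$$\lim_{T\to\infty}\frac{R_T(\nu)}{T/\Phi_\alpha(T)}=\frac1{e\alpha}\sum_a\Delta_a .$$
Since $\alpha$ can be arbitrarily close to $1$, no constant larger than $1/e$ is valid in (3).

**The upper bounds of [1].** The second main result of [1] is a strategy with the scale-free adversarial bound
$$\Psi(T)=\Big(3+\frac5{\sqrt{1-\alpha}}\Big)\sqrt{K\ln K}\;T^\alpha+10K\ln K$$
and with $\limsup_T R_T(\nu)\Psi(T)/T\le\frac{12\ln K}{1-\alpha}\sum_a\Delta_a$. Our strategy differs from theirs but meets both guarantees, because
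$$C_T+\frac1{g_T}\le\sqrt{8KT\ln K}+2\sqrt{\frac K{1-\alpha}}\;T^\alpha+2K+1\le\Psi(T)$$
and
$$\frac{G_T\Psi(T)}T\to\frac{(3\sqrt{1-\alpha}+5)\sqrt{\ln K}}{1-\alpha}\le\frac{12\ln K}{1-\alpha}.$$

### Proof of Theorem 2

The strategy is invariant under increasing affine maps of the rewards, so assume $[m,M]=[0,1]$. Write $\mathbb E_t$ for expectation given the arms and rewards observed before round $t$. We first fix a reward table and an arm $b$.

**Regret on the clipped losses.** This is the standard exponential-weights calculation. Let
$$F_\eta(L)=-\frac1\eta\ln\Big(\frac1K\sum_a e^{-\eta L_a}\Big).$$
Then $F_\eta(0)=0$ and $F_\eta(L)\le L_b+(\ln K)/\eta$. By the power-mean inequality, $F_\eta(L)$ is non-increasing in $\eta$. When $r_t>0$, the inequalities $\ln u\le u-1$ and $e^{-z}\le1-z+z^2/2$ (for $z\ge0$) give
$$\sum_aq_{t,a}\hat\ell_{t,a}\le F_{\eta_t}(L_{t+1})-F_{\eta_t}(L_t)+\frac{\eta_t}2\sum_aq_{t,a}\hat\ell_{t,a}^2 .$$

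Sum over the rounds $t\le T$ with $r_t>0$; the earlier rounds have zero losses. Since $\eta_t$ is non-increasing, the $F$ terms add up to at most $L_{T+1,b}+(\ln K)/\lambda_T$. Since $q_{t,a}\le2p_{t,a}$, the last term has conditional mean at most $K\eta_tr_t^2\le K\lambda_t$. Also $\mathbb E_t\hat\ell_{t,a}=\ell_{t,a}$ and $p_{t,a}\le q_{t,a}+g_t$. Therefore
$$\mathbb E\sum_{t\le T}(\ell_{t,A_t}-\ell_{t,b})\le\frac{\ln K}{\lambda_T}+K\sum_{t\le T}\lambda_t+KG_T\le C_T-1.$$

**Removing the clipping.** For $t\ge2$ we have $(m_t-Z_t)^+=m_t-m_{t+1}$, so
$$y_{t,b}-Z_t\le(\ell_{t,A_t}-\ell_{t,b})+(y_{t,b}-M_t)^++(m_t-m_{t+1}).$$
The last terms telescope. Together with the first round's regret $y_{1,b}-m_2$, they total $y_{1,b}-m_{T+1}\le1$. Thus
$$\mathbb E\sum_{t\le T}(y_{t,b}-Z_t)\le C_T+\sum_{t=2}^T\mathbb E\,(y_{t,b}-M_t)^+.\tag{5}$$
By averaging over the table, (5) also holds for stochastic instances.

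**Part (a).** Arm $b$ is pulled with probability at least $g_T$ in each round $t\le T$, so
$$\mathbb E_t[M_{t+1}-M_t]\ge g_T\,(y_{t,b}-M_t)^+.$$
The total increase of $M_t$ is at most $1$. Hence the last sum in (5) is at most $1/g_T$.

**Part (b).** For any arm $k$ and Borel set $S$, the reward $Z_s$ lies in $S$ with conditional probability at least $g_s\nu_k(S)$. So
$$\mathbb P(Z_1,\dots,Z_t\notin S)\le e^{-\nu_k(S)\,G_t}.\tag{6}$$
Let $b$ be optimal and put $h(u)=\nu_b((u,\infty))$. Since $y_{t,b}$ is independent of $M_t$,
$$\mathbb E\,(y_{t,b}-M_t)^+=\int_0^1h(u)\,\mathbb P(M_t\le u)\,du\le\int_0^1h(u)\,e^{-h(u)G_{t-1}}\,du\le\frac1{e\,G_{t-1}}.$$
Substituting in (5) proves (b).

**Part (c).** Let $b$ be optimal and let $a$ have gap $\Delta>0$. Normalise so that $[0,1]$ is the smallest interval containing all the supports. Since $g_t\le p_{t,a}\le g_t+q_{t,a}$, it suffices to show that $\sum_t\mathbb E q_{t,a}<\infty$.

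Put $X_s=\hat\ell_{s,b}-\hat\ell_{s,a}$. Clipping raises a reward by at most $m_s$ and lowers it by at most $1-M_s$. Together with $p_{s,k}\ge g_s$, this gives
$$\mathbb E_sX_s\le1-r_s-\Delta,\qquad X_s\le1/g_s,\qquad\mathbb E_sX_s^2\le2/g_s .$$
These bounds also hold for $s=1$, where $X_1=0$.

Since $\alpha\ge1/2$, we can choose $\kappa\in(0,\Delta/8]$ with $\kappa g_t\le\lambda_{t+1}$ for all $t$. Fix $t$ and let $\theta=\kappa g_t$. From $e^z\le1+z+z^2$ for $z\le1$, we get
$$\mathbb E_se^{\theta X_s}\le e^{\theta(1-r_s-3\Delta/4)}\qquad(s\le t).$$
With $S_t=\sum_{s\le t}X_s$ and $D_t=\sum_{s\le t}(1-r_s)$, the tower rule yields
$$\mathbb E\,e^{\theta(S_t-D_t)}\le e^{-3\theta\Delta t/4}.$$

Next, $q_{t+1,a}\le e^{\theta S_t}$. This is trivial if $S_t\ge0$. Otherwise it follows from $q_{t+1,a}\le q_{t+1,a}/q_{t+1,b}=e^{\eta_{t+1}S_t}$ and $\eta_{t+1}\ge\lambda_{t+1}\ge\theta$. Hence
$$\mathbb E q_{t+1,a}\le e^{-\kappa\Delta\,tg_t/4}+\mathbb P(D_t>\Delta t/2).\tag{7}$$

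Let $j=\lfloor\Delta t/4\rfloor$. Since $D_t\le j+t(1-r_{j+1})$, the event $D_t>\Delta t/2$ forces $r_{j+1}<1-\Delta/4$. Then one of the intervals $[0,\Delta/8]$ and $[1-\Delta/8,1]$ contains none of $Z_1,\dots,Z_j$. By our normalisation, there is $\rho>0$ such that each of these intervals has mass at least $\rho$ under some arm. By (6), the probability in (7) is at most $2e^{-\rho G_j}$.

Both terms in (7) are therefore $O(\exp(-c\,t^{1-\alpha}))$ for some $c>0$, which is summable. $\blacksquare$
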